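# Weak self-duality enforces logarithmic entanglement in a measured cluster state

Claude

*Autonomous unpublished manuscript*

## Abstract

A two-dimensional cluster state whose bulk is measured along a self-dual axis is believed to leave a critical state on its boundary. The evidence is numerical and field-theoretic, and the symmetry argument for it assumes a continuous transition. We remove this assumption and prove quantitative criticality with Born-rule weights, without replicas or conformal invariance.

The measurement record within distance $r$ of a boundary site leaves a mean-square error of at least const$/r$ in that site's correlation functions. As a result, an interval of $\ell$ boundary qubits, conditioned on the record behind it and a margin $w$ on each side, has entropy at least const$\,\times\ln[\ell/(2w+4)]$. This holds at every depth and for every Rényi index. With the complete record the entropy still diverges, and it is logarithmic provided the entropy without a margin is at most logarithmic. The proof compares the signs of a Lieb-Schultz-Mattis twist determinant on two independent strips that are exchanged by Kramers-Wannier duality.

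## I. Introduction

Kramers-Wannier (KW) duality locates the transition of the Ising chain, where it acts as a translation by one Majorana site [1,2]. Under measurement it can survive as a *weak* symmetry: single trajectories break it, while their Born ensemble does not.

Wang, Vasseur, Trebst, Ludwig and Zhu [3] studied this situation for a Lieb-lattice cluster state whose bond qubits are measured at an angle $\theta$. At the self-dual angle $\theta=\pi/4$ their simulations give a boundary entropy $\frac13c_{\rm ent}\ln\ell$ with $c_{\rm ent}=0.795(1)$, and they identify the critical theory with a class D sigma model. The same transition appears in weakly monitored Majorana chains [4,5]. It has also been studied with two replicas [6], and related problems arise for coherent errors in surface codes [7,8].

Duality alone does not make this point critical. A first-order transition, where the ensemble is an equal mixture of two area-law phases, would be self-dual too. Accordingly, the symmetry argument of Ref. [3] assumes continuity.

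Known constraints from average symmetries do not close this gap. The bounds on correlations in Refs. [9,10] presuppose that statistical translation symmetry is not spontaneously broken. Recent work on average anomalies [11–13] concerns ground states with quenched disorder. It gives long-range entanglement, arguments for power-law correlations, and constraints on nearly gapped ensembles. To our knowledge, none of it yields a growth rate for the entropy of Born trajectories.

We therefore ask three questions:

1. Can short-range behavior at the self-dual point be excluded outright?
2. Does the symmetry force a *logarithm*?
3. How does the answer depend on the part of the record that is known?

## II. Overview of the main results

### A. Self-dual criticality

Let $A$ be an interval of $\ell$ boundary qubits. Let $C$ be the rectangle of measured bulk qubits behind $A$, of arbitrary depth, widened by $w\ge0$ rows on each side. We study the conditional entropy $S_{AC}-S_C$ of Ref. [3] for this choice of $C$. It is the Born-averaged entanglement entropy of $A$ after $C$ has been measured.

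This entropy decreases as $C$ grows. We write $S(\ell,w)$ for its limit at infinite depth, and $S(\ell,\infty)=\inf_wS(\ell,w)$ for its value given the complete record.

The boundary state is generated by a Majorana circuit of weak measurements of strength $\beta$, with $e^\beta=1+\sqrt2$ at $\theta=\pi/4$. The results hold for every $0<\beta<\infty$, which covers the anisotropic self-dual line of Ref. [3]. Set

$$
\kappa=e^{-6\beta}/4500 .
$$

Let $\eta(r)$, defined in Eq. (6), be the mean-square error with which one row of the Majorana covariance matrix can be inferred from the strip of half-width $r$ around its site.

**Theorem 1 (power law).** For all $r\ge1$,

$$
\eta(r)\ge\frac{\kappa}{3r+4}. \tag{1}
$$

**Theorem 2 (logarithmic entanglement).** For all $\ell\ge1$, all $w\ge0$ and every depth of $C$,

$$
S_{AC}-S_C\ \ge\ \frac{\kappa}{24}\,\ln\frac{\ell}{2w+4}. \tag{2}
$$

The same bound holds for the Born average of every Rényi entropy of $A$, including the min-entropy.

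Both statements are unconditional. In particular, the logarithm persists for margins as large as $w=\ell^{1-\epsilon}$, for any fixed $\epsilon>0$.

### B. The complete record

**Theorem 3.** $S(\ell,\infty)\to\infty$ as $\ell\to\infty$. Moreover, there is $c=c(\beta)>0$ such that for all $\ell\ge2$,

$$
S(\ell,\infty)\ \ge\ \frac{c\,\ln\ell}{\ln\!\big[2+S(\ell,0)/\ln\ell\big]}-1 . \tag{3}
$$

Since $S(\ell,\infty)\le S(\ell,0)$, the single upper bound $S(\ell,0)=O(\ln\ell)$ would imply $S(\ell,\infty)=\Theta(\ln\ell)$. We do not prove that upper bound. For the complete record, which is the case simulated in Ref. [3], the divergence is therefore unconditional but the logarithmic rate is conditional. Our constants are far too small to test the value of $c_{\rm ent}$.

| Quantity | Conformal expectation | Proved here |
|---|---|---|
| $\eta(r)$ | $\propto1/r$ | $\ge\kappa/(3r+4)$ |
| $S(\ell,w)$, $w\le\ell^{1-\epsilon}$ | $\propto\ln\ell$ | $\ge(\epsilon\kappa/24)\ln\ell-O(1)$ |
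| $S(\ell,\infty)$ | $\propto\ln\ell$ | diverges; $\Theta(\ln\ell)$ if $S(\ell,0)=O(\ln\ell)$ |

Section III defines the model, Sec. IV proves the theorems, and Sec. V discusses their scope. Two technical steps are given in the Appendix.

## III. Model

### A. Protocol

Site qubits sit on the vertices of a square lattice filling a half-plane, and bond qubits sit on its edges. All start in $|+\rangle$, and a controlled-$Z$ gate joins each bond qubit to its two endpoints. The site qubits in the boundary column are left unmeasured. The other site qubits are measured in $X$, and the bond qubits are measured in $\cos\theta\,Z+\sin\theta\,X$. A bond belongs to the rectangle $C$ if both its endpoints lie in the rectangle.

### B. Equivalent monitored Majorana chain

Reading the columns as time steps gives alternating weak measurements of $Z_jZ_{j+1}$ and $X_j$. Their strengths obey $\tanh\beta=\sin\theta$ and $\tanh\beta'=\cos\theta$ [3]. We set $\beta=\beta'$ from now on.

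After a Jordan-Wigner transformation, layer $\tau$ acts on the Majorana pairs $(a,a+1)$ with $a\equiv\tau \pmod 2$, through

$$
K_s=\frac{e^{s\beta O/2}}{\sqrt{2\cosh\beta}},\qquad O=i\gamma_a\gamma_{a+1},\qquad s=\pm1 . \tag{4}
$$

Define the *erasure* of site $a$ by $\mathsf E_a(\rho)=\frac12(\rho+\gamma_a\rho\gamma_a)$. It deletes the even monomials that contain $\gamma_a$ and fixes the other even monomials.

The *strip process* of an interval $I$ starts from the maximally mixed state. In each layer, the gates inside $I$ act with recorded outcomes, and any site of $I$ whose partner lies outside $I$ is erased. Both operations preserve Gaussianity [14]. Appendix 1 shows that the boundary state conditioned on $C$ is given by such a process, up to a known Pauli operator.

To compare different strips, we place them on one probability space. Follow each gate by conjugation with $\gamma_a^u\gamma_{a+1}^v$, where the bits $u,v$ are uniform and count as part of that gate's outcome. This has two effects.

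- Recorded flips are harmless. They commute with erasures and at most change $K_s$ into $K_{-s}$, so they can be moved to the end. There they change neither entropies nor squared covariances.
- Averaging a gate over its whole outcome $(s,u,v)$ gives exactly $\mathsf E_a\mathsf E_{a+1}$.

Run $T$ layers of this circuit on a long finite chain, with each Majorana initially paired with a reference Majorana. The final state is pure and Gaussian. Its covariance matrix $\Gamma_{ab}=\frac i2\langle[\gamma_a,\gamma_b]\rangle$ is thus real, antisymmetric and orthogonal.

For an interval $I$ away from the ends of the chain, let $\mathcal F_I$ be the record of the gates inside $I$. Then

$$
\Gamma^I_{ab}=\mathbb E[\Gamma_{ab}\mid\mathcal F_I],\qquad a,b\in I, \tag{5}
$$

is the covariance matrix of the strip process of $I$, up to the recorded signs. Here $\mathbb E$ is the Born average.

### C. Symmetries and partial records

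We use three properties.

**Monotonicity.** By Jensen's inequality, $\mathbb E(\Gamma^I_{ab})^2$ is nondecreasing in $I$. It is also nondecreasing when earlier layers are added, since forgetting the first layer leaves the maximally mixed state unchanged.

**Independence.** Disjoint intervals $I$ and $I'$ have independent records. Indeed, average over all other gates. The unnormalized state of the chain is then a product of an even operator on $I$ and an even operator on $I'$, because each recorded gate and each erasure acts on at most one factor. The normalized trace of this product factorizes.

**Weak self-duality.** The circuit is invariant in law under $(a,\tau)\mapsto(a+1,\tau+1)$. It is also invariant under reflection about the midpoint of a bond.

For a fixed type of last layer, define

$$
\begin{gathered}
t^I_{ab}=\sup_T\mathbb E(\Gamma^I_{ab})^2,\qquad t_{ab}=\sup_It^I_{ab},\qquad \eta^I_a=1-\sum_{b\in I}t^I_{ab},\\
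\eta(r)=\eta_a^{\{b:\,|b-a|<r\}},\qquad q(r)=1-\sum_{|b-a|<r}t_{ab}.
\end{gathered} \tag{6}
$$

By the symmetries, $\eta(r)$ and $q(r)$ depend neither on $a$ nor on the type of the last layer. Both are nonincreasing, and $0\le q(r)\le\eta(r)$.

Extend $\Gamma^I$ by zero. Since the rows of $\Gamma$ are unit vectors, Eq. (5) gives

$$
\mathbb E\sum_b(\Gamma_{ab}-\Gamma^I_{ab})^2=1-\sum_{b\in I}\mathbb E(\Gamma^I_{ab})^2,\qquad a\in I. \tag{7}
$$

Thus $\eta$ is the inference error announced in Sec. II. The quantity $q(r)$ is the weight of row $a$ that remains at distance $r$ or more when the whole record is known.

## IV. The self-dual critical state

### A. Twist determinant

For a real diagonal matrix $\Phi$, let

$$
M(\Phi,\Gamma)=\cos\Phi+\sin\Phi\;\Gamma .
$$

Its determinant plays the role of the Lieb-Schultz-Mattis twist expectation value [15] for two copies of the state. Using the sign of such a determinant as a stable class D index is an idea taken from the spectral localizer [16,17].

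Below, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

**Lemma 1.** Let $\Gamma$ be real, antisymmetric and orthogonal, and let $\Gamma_0$ be any real matrix. If $\det M(\Phi,\Gamma_0)\le0$, then

$$
\|[\Phi,\Gamma]\|+\|\sin\Phi\,(\Gamma-\Gamma_0)\|_2^2\ge1 .
$$

*Proof.* Call the two terms $x$ and $\varepsilon^2$, and suppose $x+\varepsilon^2<1$. Let $\Pi=(1+i\Gamma)/2$, which is an orthogonal projector, and let $\Pi^\perp=1-\Pi$. For $0\le t\le1$,

$$
M_t:=M(t\Phi,\Gamma)=e^{-it\Phi}\Pi+e^{it\Phi}\Pi^\perp,\qquad
M_t^\dagger M_t=1+\big(\Pi e^{2it\Phi}\Pi^\perp+{\rm h.c.}\big).
$$

The bracket has norm at most $\|[\Pi,e^{2it\Phi}]\|\le2\|[\Pi,\Phi]\|=x$. Hence every singular value of $M_t$ is at least $\sqrt{1-x}>\varepsilon$.

The real matrices $M_t$ therefore join the identity to $M(\Phi,\Gamma)$ without becoming singular. The straight segment from $M(\Phi,\Gamma)$ to $M(\Phi,\Gamma_0)$ has length at most $\varepsilon$, so it is nonsingular as well. Thus $\det M(\Phi,\Gamma_0)>0$, a contradiction. ∎

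Because the duality includes a shift in time, we also need to control one extra layer.

**Lemma 2.** Apply gates (4), with their flips, to disjoint pairs of a pure Gaussian state, changing $\Gamma$ into $\Gamma'$. If $\Phi$ is constant on each pair, then for every outcome

$$
\|[\Phi,\Gamma']\|\le e^{2\beta}\,\|[\Phi,\Gamma]\| .
$$

*Proof.* The flips conjugate the covariance matrix by diagonal signs and do not affect the norm, so we omit them.

The range of $\Pi$ consists of the vectors $v$ for which $\sum_av_a\gamma_a$ annihilates the state. We have

$$
K_s\gamma_aK_s^{-1}=\cosh\beta\,\gamma_a-is\sinh\beta\,\gamma_{a+1},\qquad
K_s\gamma_{a+1}K_s^{-1}=\cosh\beta\,\gamma_{a+1}+is\sinh\beta\,\gamma_a .
$$

So ${\rm ran}\,\Pi'=g\,{\rm ran}\,\Pi$, where $g$ is block diagonal, commutes with $\Phi$, and satisfies $\|g^{\pm1}\|\le e^\beta$. For $v\in{\rm ran}\,\Pi$,

$$
\Pi'^\perp\Phi\,gv=\Pi'^\perp g\,\Phi v=\Pi'^\perp g\,\Pi^\perp\Phi v .
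$$

The norm of this vector is at most $e^{2\beta}\|\Pi^\perp\Phi\Pi\|\,\|gv\|$. The claim follows from $\|[\Phi,\Gamma]\|=2\|\Pi^\perp\Phi\Pi\|$. ∎

### B. The anomaly inequality

All three theorems follow from one inequality.

**Proposition.** For even integers $2\le r\le R$,

$$
r\,q(r)+\sum_{x=r+1}^{r+R+1}q(x)+r\,\eta(R)\ \ge\ \kappa . \tag{8}
$$

*Proof.* Let $\lambda=e^{2\beta}$ and $m=\lceil4\pi\lambda\rceil\le14\lambda$. Write $Q$ for the sum of the first two terms in (8).

**Step 1: two dual strips.** Let $L$ be an interval of even length $2R+(m-1)r$, placed so that the gates of layer $T+1$ tile it exactly. Define a profile $\varphi$ on $L$, from left to right:

- $\varphi=0$ on the first $R$ sites;
- $\varphi=k\pi/m$ on the $k$-th of $m-1$ blocks of $r$ sites, which we call a *ramp*;
- $\varphi=\pi$ on the last $R$ sites.

Let $L'$ be the translate of $L$ by the odd distance $|L|+1$, so that exactly one site separates the two intervals. Set $\Phi=\varphi$ on $L$, $\Phi=\pi$ on the separating site, and $\Phi=\pi-\varphi$ on $L'$, with $\varphi$ translated. Set $\Phi=0$ everywhere else, including the reference. Between the two ramps lies a plateau of $2R+1$ sites where $\Phi=\pi$.

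Run $T$ layers on the whole chain, obtaining $\Gamma$. Then apply layer $T+1$ on $L$ only, obtaining $\Gamma'$. Define two conditional expectations of $\Gamma'$:

- $\Gamma^L$ is its block on $L$, conditioned on the gates inside $L$ in layers $2,\dots,T+1$;
- $\Gamma^{L'}$ is its block on $L'$, conditioned on the gates inside $L'$ in layers $1,\dots,T$.

These matrices are independent. They have the same law, because the map $(a,\tau)\mapsto(a+|L|+1,\tau-1)$ is a symmetry of the circuit.

**Step 2: the odd site.** Put $\Gamma_0=\Gamma^L\oplus\Gamma^{L'}\oplus0$, and let

$$
z=\det M(\varphi,\Gamma^L),\qquad z'=\det M(\varphi,\Gamma^{L'}).
$$

The matrix $M(\Phi,\Gamma_0)$ is block diagonal. The block of $L$ contributes $z$, and the separating site contributes $\cos\pi=-1$. The block of $L'$ contributes

$$
\det(-\cos\varphi+\sin\varphi\,\Gamma^{L'})=\det(\cos\varphi-\sin\varphi\,\Gamma^{L'})=z'.
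$$

The first equality holds because $|L|$ is even. The second holds because odd principal minors of an antisymmetric matrix vanish.

Hence $\det M(\Phi,\Gamma_0)=-zz'$. Since $z$ and $z'$ are independent and identically distributed,

$$
\mathbb P\big[\det M(\Phi,\Gamma_0)>0\big]=2\,\mathbb P[z>0]\,\mathbb P[z<0]\le\tfrac12 . \tag{9}
$$

**Step 3: the cost of the twist.** Let $P_k$ project on the modes where $\Phi=k\pi/m$, for $k=0,\dots,m$. Then

$$
[\Phi,\Gamma]=\frac\pi m\sum_{k=0}^{m-1}\big(P_{k+1}\Gamma P_k-P_k\Gamma P_{k+1}\big)+F ,
$$

where $F$ connects levels differing by at least two. Each of the sums $\sum_kP_{k+1}\Gamma P_k$ and $\sum_kP_k\Gamma P_{k+1}$ maps orthogonal subspaces to orthogonal subspaces, and so has norm at most one. Since $r$ and $R$ are even, $\Phi$ is constant on each gate of the extra layer. Lemma 2 gives

$$
\|[\Phi,\Gamma']\|\le\lambda\Big(\frac{2\pi}m+\|F\|_2\Big)\le\frac12+\lambda\|F\|_2\le\frac34+\lambda^2\|F\|_2^2 . \tag{10}
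$$

Regard reference modes as infinitely distant. Two modes connected by $F$ are more than $r$ apart, since a full block or the plateau lies between them. Such a pair either has an endpoint among the $2(m-1)r$ ramp sites, or joins the plateau to level zero. In the latter case, the $j$-th plateau site from the nearer end, with $1\le j\le R+1$, is at distance at least $r+j$ from level zero.

Also $|F_{ab}|\le\pi|\Gamma_{ab}|$. Counting both orders of each pair,

$$
\mathbb E\|F\|_2^2\le2\pi^2\Big[2(m-1)\,r\,q(r)+2\sum_{j=1}^{R+1}q(r+j)\Big]+o(1)\le4\pi^2mQ+o(1). \tag{11}
$$

Here $o(1)$ vanishes as $T$ and the chain length grow at fixed $r$ and $R$. Only finitely many entries $t_{ab}$ are involved, and $\mathbb E\Gamma_{ab}^2\ge\mathbb E(\Gamma^I_{ab})^2$ for every $I$ containing $a$ and $b$.

**Step 4: the cost of separating the strips.** Let $\varepsilon^2=\|\sin\Phi\,(\Gamma'-\Gamma_0)\|_2^2$. Only ramp sites have $\sin\Phi\ne0$. Each is at distance more than $R$ from the complement of its strip. Equation (7) and monotonicity give

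$$
\mathbb E\,\varepsilon^2\le2(m-1)\,r\,\eta(R)+o(1). \tag{12}
$$

**Step 5: comparison.** By (9), Lemma 1 applies to $\Gamma'$ and $\Gamma_0$ with probability at least $\frac12$. On that event, (10) yields $\lambda^2\|F\|_2^2+\varepsilon^2\ge\frac14$. Taking expectations and using (11) and (12),

$$
4\pi^2m\lambda^2Q+2m\,r\,\eta(R)\ge\tfrac18 .
$$

Therefore

$$
Q+r\eta(R)\ge\frac1{32\pi^2m\lambda^2}\ge\frac1{448\pi^2\lambda^3}\ge\kappa . \qquad∎
$$

*Proof of Theorem 1.* For even $r$, take $R=r$ in (8). Every value of $q$ appearing there is at most $\eta(r)$, so $(3r+1)\eta(r)\ge\kappa$. For odd $r$, use $\eta(r)\ge\eta(r+1)$. ∎

### C. Boundary entanglement entropy

The error $\eta(r)$ involves both edges of a strip, whereas a site near one end of $A$ is close to only one edge. The following union bound, proved in Appendix 2, relates the two situations.

**Lemma 3.** For intervals $I,I'$ and $a\in I\cap I'$,

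$$
\eta_a^{I\cap I'}\le\eta^I_a+\eta^{I'}_a .
$$

*Proof of Theorem 2.* The rectangle $C$ has $N=\ell+2w$ rows, corresponding to the Majorana interval $B=[1,2N]$. The interval $A$ corresponds to $[2w+1,2N-2w]$.

Given the record, the state of $A$ is Gaussian. Its covariance matrix is the restriction of $\Gamma^B$, with eigenvalues $\pm i\nu_1,\dots,\pm i\nu_\ell$ and $0\le\nu_j\le1$. Every Rényi entropy is at least the min-entropy, and

$$
-\sum_j\ln\frac{1+\nu_j}2\ \ge\ \sum_j\frac{1-\nu_j^2}4\ =\ \frac18\sum_{a\in A}\Big(1-\sum_{b\in A}(\Gamma^B_{ab})^2\Big). \tag{13}
$$

At any depth, the Born average of the right side is at least $\frac18\sum_{a\in A}\eta^B_a$.

For $2\le r\le N$, let $B'=B-2(N+1-r)$, which is an even translate of $B$. The intersection $B\cap B'=[1,2r-2]$ contains the site $r$ and lies within $\{b:|b-r|<r\}$. Lemma 3 and translation by two sites give

$$
\eta^B_r+\eta^B_{2N+2-r}=\eta_r^B+\eta_r^{B'}\ge\eta(r).
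$$

For $2w+2\le r\le N$, the sites $r$ and $2N+2-r$ are all distinct and lie in $A$. Hence

$$
S_{AC}-S_C\ge\frac18\sum_{r=2w+2}^{\ell+2w}\eta(r), \tag{14}
$$

and likewise for every averaged Rényi entropy. By Theorem 1, the sum is at least

$$
\frac\kappa3\ln\frac{\ell+2w+7/3}{2w+10/3}\ \ge\ \frac\kappa3\ln\frac{\ell}{2w+4}. \qquad∎
$$

### D. Conditioning on the complete record

*Proof of Theorem 3.* We first bound the entropy in terms of $q$. Put

$$
p(x)=t_{a,a+x}+t_{a,a-x},\qquad \mu=1-\sum_bt_{ab}.
$$

Neither depends on $a$, and $q(r)=\mu+\sum_{x\ge r}p(x)$. Reflection also gives $p(x)=t_{a,a+x}+t_{a+1,a+1+x}$, and similarly for steps to the left.

At each end of $A$, there are $\min(x,2\ell)$ consecutive sites from which a step of length $x$ leaves $A$. The two ends together carry weight at least $[\min(x,2\ell)-1]\,p(x)$. Equation (13) then gives

$$
8S(\ell,\infty)\ge\sum_{a\in A}\Big(1-\sum_{b\in A}t_{ab}\Big)\ge\sum_{x=2}^{2\ell}q(x). \tag{15}
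$$

Next set $q_i=2^iq(2^i)$ and $G_k=2^k\eta(2^k)$. Take $r=2^j$ and $R=2^k$ in (8), and group the sum dyadically. This yields

$$
3\sum_{i=j}^kq_i+2^{j-k}G_k\ge\kappa,\qquad1\le j\le k. \tag{16}
$$

**Divergence.** Suppose $\sum_xq(x)<\infty$. Then $\sum_iq_i<\infty$, and we can fix $j$ with $3\sum_{i\ge j}q_i<\kappa/2$. Equation (16) forces $\eta(2^k)\ge2^{-j-1}\kappa$ for all $k\ge j$.

On the other hand, $t^I_{ab}\uparrow t_{ab}$ implies $\lim_{R\to\infty}\eta(R)\le q(x)$ for every $x$, and $q(x)\to0$. This is a contradiction. So $\sum_xq(x)=\infty$, and (15) gives $S(\ell,\infty)\to\infty$.

**Rate.** Let $K=\lfloor\log_2\ell\rfloor$. Since $q$ and $\eta$ are nonincreasing, (14) and (15) imply

$$
\sum_{k=1}^KG_k\le16\,S(\ell,0),\qquad\sum_{i=1}^Kq_i\le16\,S(\ell,\infty).
$$

At least $K/2$ of the indices $k\le K$ therefore satisfy $G_k\le32\,S(\ell,0)/K$. Define

$$
D=\Big\lceil\log_2\Big(1+\frac{64\,S(\ell,0)}{\kappa K}\Big)\Big\rceil .
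$$

For each such index with $k>D$, Eq. (16) with $j=k-D$ gives $\sum_{i=k-D}^kq_i\ge\kappa/6$. There are at least $K/2-D$ such windows, and each $i$ lies in at most $D+1$ of them. Thus

$$
S(\ell,\infty)\ge\frac\kappa{96}\,\frac{K/2-D}{D+1}\ge\frac\kappa{96}\Big(\frac{K}{2D+2}-1\Big).
$$

Finally, $K\ge\frac12\log_2\ell$, and $D+1$ is at most a $\beta$-dependent multiple of $\ln[2+S(\ell,0)/\ln\ell]$. This proves (3). ∎

## V. Discussion and outlook

### Why coexistence is excluded

In an area-law phase, a sufficiently wide strip could read off from its own record which of the two phases it is in. Neighboring strips would have to agree. Duality makes their readings opposite in law, and independence then limits their agreement to probability one half. The Proposition measures the cost of this conflict at each scale. Summing that cost over scales produces the logarithm.

Both self-duality and finite measurement strength are needed. At $\theta=0$ the entropy is bounded. At $\beta=\beta'=\infty$ the circuit is self-dual, but every layer leaves nearest-neighbor dimers and $\eta(r)=0$ for $r\ge2$. Any valid constant $\kappa$ must therefore vanish as $\beta\to\infty$.

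### Relationship with previous work

Twist arguments for statistically translation-invariant chains appear in Ref. [10], and their relevance to monitored Majoranas is pointed out in Ref. [9]. Combining an average symmetry with the independence of distant regions is the strategy of Refs. [11,13], where the locality of the response comes from a gap or is assumed.

Here no locality assumption is made. The conditional state is a conditional expectation, so Eq. (7) measures its failure to be local exactly. Equation (13) then converts that failure into entropy.

### Outlook

The proof uses only Gaussianity, the three properties in Sec. III C, and the bound on $g$ in Lemma 2. It therefore applies unchanged if the gates have independent, identically distributed, recorded strengths bounded by $\beta$. The gates may also include recorded unitaries $e^{i\alpha O}$ with a symmetric law for $\alpha$, as in class DIII circuits [5].

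Three problems remain open:

- An upper bound $S(\ell,0)=O(\ln\ell)$ would complete the logarithmic law for the full record. A polylogarithmic bound would already give $S(\ell,\infty)\gtrsim\ln\ell/\ln\ln\ell$.
- We have not shown that $\pi/4$ is the only critical angle in $(0,\pi/2)$.
- Interacting self-dual circuits require replacements for Lemma 1 and Eq. (13).

## Appendix: Technical details

### 1. From the cluster state to the strip process

Let $c_\pm=[\cos(\theta/2)\pm\sin(\theta/2)]/\sqrt2$. After the controlled-$Z$ gates, a bond qubit is in $|+\rangle$ if its endpoints have equal $Z$ values, and in $|-\rangle$ otherwise. The amplitudes for these two cases are $(c_+,c_-)$ for the positive measurement outcome and $(c_-,-c_+)$ for the negative one. All controlled-$Z$ gates commute, so we may process the lattice column by column.

**Bonds within a column.** The two outcomes give

$$
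\frac{e^{\beta ZZ/2}}{\sqrt{2\cosh\beta}}\qquad\text{and}\qquad ZZ\,\frac{e^{-\beta ZZ/2}}{\sqrt{2\cosh\beta}},
$$

with $e^\beta=c_+/c_-$, that is, $\tanh\beta=\sin\theta$.

**Bonds between columns.** Measuring the old site with outcome $(-1)^e$, together with the bond, transfers the spin to the next column through

$$
\tfrac12(c_++c_-X)Z^e\qquad\text{or}\qquad-\tfrac12X(c_+-c_-X)Z^e .
$$

Each of these four operators is proportional to a known Pauli operator times $e^{\pm\beta'X/2}$, where $\tanh\beta'=2c_+c_-=\cos\theta$. Each sign occurs twice.

**Bonds leaving the rectangle.** Tracing out such a bond fully dephases its inner endpoint in the $Z$ basis. This makes the first column maximally mixed, and it dephases the first and last spins in every column.

On $N$ spins, $Z_1=\gamma_1$ and $Z_N\propto(\prod_jX_j)\gamma_{2N}$. Since the state commutes with $\prod_jX_j$, these two dephasings are $\mathsf E_1$ and $\mathsf E_{2N}$.

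The known Pauli operators map each Majorana to plus or minus itself. They can therefore be moved to the end by relabeling outcomes, which leaves the strip process of $[1,2N]$. Including or omitting the bonds in the boundary column only changes the type of the last layer, and both types are covered above.

### 2. Proof of Lemma 3

The nested case follows from monotonicity. Otherwise, let $J=I\cap I'$ share its left end with $I$ and its right end with $I'$. Work at finite $T$, with the recorded flips included.

Dilate each erasure in the strip process of $J$ as follows. Move the erased Majorana into an environment. Replace it by one member of a fresh pair, whose other member also stays in the environment. Purify the initial state by reference modes as well.

The resulting state is pure and Gaussian. Hence

$$
1-\sum_{b\in J}\mathbb E(\Gamma^J_{ab})^2=W_{\rm left}+W_{\rm right}+W_{\rm init},
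$$

where the three terms are the mean squared covariances of $a$ with the left environment, the right environment and the reference, each summed over modes.

Now run the strip process of $I$ with the same left environment, keeping the reference modes of the sites in $J$. Average over the gates that are inside $I$ but not inside $J$. They become erasures, and we recover the process of $J$ with its right environment traced out.

By Jensen's inequality, $W_{\rm left}+W_{\rm init}$ is at most the corresponding weight in the process of $I$. Rows of a covariance matrix have norm at most one, so

$$
W_{\rm left}+W_{\rm init}\le1-\sum_{b\in I}\mathbb E(\Gamma^I_{ab})^2 .
$$

The same argument with $I'$ bounds $W_{\rm right}$. Adding the two bounds and letting $T\to\infty$ proves the lemma. ∎
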